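# Cheap Evidence and Persistent Error: the Wald Problem with Ambiguity for Arbitrary Signals

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the two-state Wald problem of a sophisticated maxmin decision maker (DM) who updates prior by prior and has an arbitrary information technology. In every equilibrium her loss lies, up to a universal error term, between two values of a recursive problem in which nature picks a new belief each period. For i.i.d. experiments we obtain the exact limit of her loss as the sampling cost $c$ vanishes and ambiguity grows. Unless likelihood ratios have heavy tails, she errs with nonvanishing probability once the log-odds width of her set of priors exceeds $2\ln(1/c)$ by a fixed factor. For widths far above $\ln(1/c)$ and far below $1/c$, her error probability under symmetric payoffs tends to $\min\{I_R,I_L\}/(I_R+I_L)$, where $I_R$ and $I_L$ are the signal's two Kullback–Leibler divergences. Garbling her signals, or making her naive, can restore accuracy.

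**Keywords:** Wald problem, ambiguity aversion, consistent planning, rectangularity, failure of learning

**JEL Classification Numbers:** C61, C73, D81, D83

## 1 Introduction

A regulator reviewing a drug, or a firm testing a product, must decide how much evidence to buy before acting. Since Wald (1947), the theory of this problem has offered a basic assurance: if evidence is cheap, the decision is almost always right. The assurance needs no prior. A likelihood ratio test with wide boundaries achieves it in both states.

A DM who holds many priors and cannot commit may be unwilling to carry out such a test. Auster, Che and Mierendorff (2024), henceforth ACM, study a maxmin DM who updates prior by prior and foresees her own changes of mind. They solve the case of conclusive Poisson news, derive equilibrium conditions for Brownian signals, and discover that she may stop at random to preempt her later selves. This leaves open what happens with general signals, how much the conflict among selves costs, and whether foresight helps her. We address these questions with two main results.

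The first holds for every information technology, including history-dependent signals and a choice among experiments. Consider a *recursive* DM, against whom nature may select a new posterior in each period. In every equilibrium the sophisticated DM loses no more than the recursive DM. Up to an error of order $e^{-A/5}$, she loses no less than a recursive DM whose set of priors is trimmed by $A$ units of log-odds at each end. The error does not depend on the signals, the costs or the horizon. Under large ambiguity, the payoffs of the intrapersonal game can therefore be found by dynamic programming.

The second result finds these payoffs for i.i.d. experiments as the cost $c$ vanishes. Let $\Delta$ be the log-odds width of the set of priors. There is a sharp threshold, which under a moment condition is $\Delta=2\ln(1/c)$. Below it the loss vanishes in all equilibria. Above it the loss converges, in all equilibria and both states, to a positive number that we compute. With one experiment, symmetric payoffs and $\ln(1/c)\ll\Delta\ll1/c$, the probability of a wrong decision tends to

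$$\frac{\min\{I_R,I_L\}}{I_R+I_L}.$$

This number measures how lopsided the signal is. For Gaussian signals of any precision it is one half, although a committed DM would be right almost surely at negligible cost. Conclusive news is a special case, because one of its divergences is infinite.

Three implications follow. The DM can gather overwhelming evidence and then act against it. She can gain from a garbling of her signal. Finally, her limiting welfare falls as she becomes more sophisticated, which answers, for small costs, a question posed in ACM's concluding remarks.

*Related Literature.* The Bayesian problem goes back to Wald (1947) and Arrow, Blackwell and Girshick (1949). The small-cost limit with a choice of experiments is that of Chernoff (1959). Preferences follow Gilboa and Schmeidler (1989), and sophistication follows Strotz (1955) and Siniscalchi (2011). ACM is the closest work. We take from it the model and the observation that randomized stopping equalizes payoffs across states. Auster and Kellner (2023) study consistent planning with an uncertain time limit, and Lim and Park (2026) study dynamic consistency of minimax statistical decisions.

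Our recursive benchmark follows the rectangular approach of Epstein and Schneider (2003) and Riedel (2009). Epstein and Ji (2022) solve a recursive Wald problem with Brownian signals and no randomized stopping. Their DM takes a safe action at once when ambiguity exceeds a cutoff, which also behaves like $2\ln(1/c)$. We derive the recursive structure from consistent planning, for any signals. Our recursion is the equation of Shapley (1953) for a game resembling the Big Match of Blackwell and Ferguson (1968), and we solve it with the Cramér–Lundberg exponents of ruin theory. That information can hurt a DM outside expected utility is well known (Wakker, 1988).

## 2 Model

The state is $\omega\in\{R,L\}$, and the DM must eventually choose $r$ or $\ell$. We work with losses. The correct action loses nothing, $\ell$ loses $a>0$ in state $R$, and $r$ loses $b>0$ in state $L$. Section 5.2 lets the two correct actions yield different payoffs.

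For a vector $z=(z_R,z_L)$ and a probability $p$ of state $R$, write $p\cdot z=pz_R+(1-p)z_L$. The loss from acting at once is

$$g(p)=\min\{ap,\;b(1-p)\}.$$

Its maximum $\hat g$ is attained at a belief $\hat p$. A suitable lottery over the two actions loses $\hat g$ in both states.

*Information.* Dates are $t=0,1,\dots$, and there is a deadline $T\le\infty$ at which the DM must act. Before the deadline she may instead run an experiment $j$ from a finite set. It has signal distributions $P_R^j,P_L^j$ on a standard Borel space, and a vector $c^j$ of finite costs with entries at least $c>0$. Costs are not observed. All these objects may depend, in a Borel way, on the history $h$ of past experiments and signals.

Let $Z=\ln(dP_R^j/dP_L^j)\in[-\infty,\infty]$, and let $E_q^j$ be the expectation under $qP_R^j+(1-q)P_L^j$. A signal with infinite $Z$ is *conclusive*. It ends the game with the correct action. The technology is *stationary* if the distributions do not depend on $h$, $P_R^j\ne P_L^j$ for each $j$, and every cost equals $c$.

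*Ambiguity and updating.* The priors are the beliefs whose log-odds lie in a bounded interval $[x_0,y_0]$ of length $\Delta$. Each is updated by Bayes' rule. The set $\mathcal P(h)$ of posteriors thus has a log-odds interval $[x,y]$ with $y=x+\Delta$, and each signal shifts this interval by $Z$. The DM minimizes her largest expected loss over $\mathcal P(h)$. As in ACM's main model, nature does not see the outcome of her randomization.

*Commitment benchmark.* In a stationary technology, suppose she samples until the cumulative log-likelihood ratio leaves $[-\ln(1/c),\ln(1/c)]$. She errs with probability at most $c$ and takes $O(\ln(1/c))$ samples on average. With commitment her loss therefore vanishes with $c$, whatever her priors.

*Recursive benchmark.* For $0\le A\le\Delta/2$, let $\mathcal P_A(h)$ be the set of beliefs with log-odds in $[x+A,y-A]$. Writing $h'$ for the next history, define

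$$(\mathcal T_AW)(h)=\max_{q\in\mathcal P_A(h)}\min\Big\{g(q),\ \min_j\big[q\cdot c^j+E_q^jW(h')\big]\Big\}.$$

The experiments are omitted at the deadline, and $\mathcal T_AW=0$ after a conclusive signal. Let $W_A$ be the unique bounded nonnegative Borel fixed point (Lemma A.1). In this problem nature's belief need not be the update of her previous belief.

## 3 Sophisticated Stopping

### 3.1 Intrapersonal game

A strategy assigns to each history, in a Borel way, a lottery over actions and experiments. Let $v(h)=(v_R(h),v_L(h))$ be its expected future losses in the two states. The self at $h$ chooses among *options* with loss vectors $(a,0)$, $(0,b)$ and $w^j(h)$, where

$$w_\omega^j(h)=c_\omega^j+E_\omega^j\,v_\omega(h').$$

The vector $v(h)$ is the corresponding mixture of these.

**Definition 1.** A strategy is an *equilibrium* if, at every history, its lottery minimizes the largest expected loss over $\mathcal P(h)$ among all lotteries over options. We write $V(h)=\max_{p\in\mathcal P(h)}p\cdot v(h)$.

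We impose no Markov restriction and no refinement.

**Proposition 1.** *An equilibrium exists if $T$ is finite or if the signal space is countable.*

### 3.2 Main Results

**Theorem 1.** *There is a constant $C$, depending only on $a$ and $b$, such that for every information technology, every equilibrium, every history $h$ and every $A\in[0,\Delta/2]$,*

$$W_A(h)-Ce^{-A/5}\ \le\ \min\{v_R(h),v_L(h)\}\ \le\ V(h)\ \le\ W_0(h).$$

The substance is the first inequality. Each self believes that the state is fixed, yet she fares almost as if nature could redraw it every period. The reason is the following fact.

**Lemma 1.** *In equilibrium, at each history either $v_R=v_L$ or $\max\{v_R,v_L\}\le ae^x+be^{-y}$.*

If the plan is worse in state $L$, the DM evaluates it at her lowest posterior. When that posterior is nearly sure of $L$, she would rather choose $\ell$. So under large ambiguity a plan with a noticeable loss must lose equally in both states, and then a change of belief costs nature nothing. The proof must control the histories at which losses are unequal, of which there may be arbitrarily many.

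For the second result, fix a stationary technology. A *small-cost sequence* is a sequence of problems, with one equilibrium chosen for each, along which

$$c\to0,\qquad x_0\to-\infty,\qquad y_0\to\infty,\qquad cT\to\infty.$$

For a loss level $f\in(0,\hat g)$, let $q_\ell(f)=f/a$ and $q_r(f)=1-f/b$ be the two solutions of $g(q)=f$. With $\sup\emptyset=0$, define

$$\gamma_+(f)=\sup\{\gamma>0:\ E^j_{q_\ell(f)}e^{\gamma Z}\le1\text{ for all }j\},$$

$$\gamma_-(f)=\sup\{\gamma>0:\ E^j_{q_r(f)}e^{-\gamma Z}\le1\text{ for all }j\},$$

and

$$\Theta(f)=\frac1{\gamma_+(f)}+\frac1{\gamma_-(f)},\qquad \theta_0=\inf_f\Theta(f),\qquad F(\theta)=\sup\{f:\Theta(f)<\theta\}.$$

The technology has *light tails* if $E^j_\omega e^{\gamma|Z|}<\infty$ for some $\gamma>0$ and all $j,\omega$. In that case put $I_R^j=E_R^jZ$, $I_L^j=-E_L^jZ$ and

$$q_j^*=\frac{I_L^j}{I_R^j+I_L^j}.$$

This is the belief at which $Z$ has mean zero. Finally, let

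$$\mu_+(f)=\max_jE^j_{q_\ell(f)}Z,\qquad \mu_-(f)=\max_jE^j_{q_r(f)}(-Z),\qquad D_\pm(f)=\int_0^f\max\{\mu_\pm(z),0\}\,dz.$$

**Theorem 2.** *Consider any stationary technology and any small-cost sequence.*

**(i)** *Suppose $\Delta/\ln(1/c)\to\theta<\infty$, with $\theta\ne\theta_0$. Then the initial loss in each state converges to $F(\theta)$. This limit is zero if $\theta<\theta_0$ and lies in $(0,\hat g)$ if $\theta>\theta_0$. Always $\theta_0\ge2$, and $\theta_0=2$ if $E^j_\omega e^{|Z|}<\infty$ for all $j,\omega$.*

**(ii)** *Suppose tails are light, $\Delta/\ln(1/c)\to\infty$, $c|x_0|\to\xi$ and $cy_0\to\eta$, where $\xi,\eta\in[0,\infty]$. Then the initial loss in each state converges to*

$$F_\infty=\max\{f\in[0,\hat g]:\ D_+(f)\le\xi,\ D_-(f)\le\eta\}.$$

*In particular, if $c\Delta\to0$, the limit is $\min_j g(q_j^*)$.*

*The threshold.* To inflict a loss of $f$ in the recursive problem, nature must use beliefs in $[q_\ell(f),q_r(f)]$, since otherwise the DM stops. Nature uses $q_\ell(f)$ when the evidence leans toward $R$ and $q_r(f)$ when it leans toward $L$. This keeps the evidence inconclusive for roughly $e^{\Delta/\Theta(f)}$ periods. Waiting that long is prohibitively costly when $\Delta/\Theta(f)>\ln(1/c)$.

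For example, let $a=b=1$. Take one experiment that is symmetric across states and has $E_\omega e^{|Z|}<\infty$. For $\theta>2$,

$$F(\theta)=\frac{1-E_Le^{2Z/\theta}}{E_Re^{2Z/\theta}-E_Le^{2Z/\theta}}.$$

For weak Gaussian signals this is close to $1/2-1/\theta$.

*Larger ambiguity.* When $\Delta\gg\ln(1/c)$, any inward drift suffices, so nature only needs $q_\ell(f)<q_j^*<q_r(f)$ for all $j$. When $\Delta$ is of order $1/c$, even a slow outward drift is costly to the DM. For one experiment, part (ii) reads

$$F_\infty=\min\Big\{\hat g,\ \ aq^*+\sqrt{\tfrac{2a\xi}{I_R+I_L}},\ \ b(1-q^*)+\sqrt{\tfrac{2b\eta}{I_R+I_L}}\Big\}.$$

## 4 Behavioral Implications

*Acting against the evidence.* One might expect the loss to come from excessive sampling, or from deciding on too little data. The next result shows otherwise. Let $\tau$ be the number of samples taken.

**Proposition 2.** *In either case of Theorem 2, suppose $c\Delta\to0$, and let $f$ be the limiting loss. Then $cE_\omega\tau\to0$, and the error probabilities in states $R$ and $L$ tend to $f/a$ and $f/b$. If $0<f<\hat g$, the log-likelihood ratio in favor of the true state at the time of decision tends to infinity in probability.*

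An observer of her data would thus identify the state, while she chooses the other action with nonvanishing probability. With $a=b$ and one experiment, the first statement gives the formula in the introduction.

*A preference for lopsided evidence.* The quantity $g(q_j^*)$ is not monotone in the Blackwell order.

**Proposition 3.** *Consider a stationary technology.*

*(a) If $Z$ is finite and unbounded above for some experiment, that experiment has binary garblings with $g(q^*)$ arbitrarily close to zero.*

*(b) If $T=\infty$ and some experiment is conclusive with probability $\lambda>0$ in state $R$, then $V\le\sqrt{ac/\lambda}$ for every set of priors.*

Let $a=b$ and $\ln(1/c)\ll\Delta\ll1/c$. A DM who sees Gaussian signals does no better than a coin toss. By (a), she is almost always right if she may instead learn only whether each signal exceeds a high cutoff. The bound in (b) equals the loss in ACM's Knightian solution for small $c$. Their baseline technology escapes the failure of learning because its news is conclusive.

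## 5 Extensions

### 5.1 Partial naivete

ACM suggest modeling partial sophistication by a random clock that tells the DM when to think about her future selves. Take one stationary experiment with finitely many signals, none conclusive, and $T=\infty$. The first self is *attentive*. Each later self is attentive independently with probability $s\in(0,1]$. Attentive selves optimize as in Definition 1.

An inattentive self follows the Bayesian rule for her least favorable posterior. That is, she samples if $\mathcal P(h)$ meets the closed interval on which a Bayesian samples. Otherwise she takes the action on which all her posteriors agree.

Let $F_s$ be the function $F$ for the experiment consisting of a geometric number of signals with mean $1/s$.

**Proposition 4.** *Along any small-cost sequence with $\Delta/\ln(1/c)\to\theta<\infty$, the loss in each state converges to $F_s(\theta)$. This limit is zero for small $s$, is nondecreasing in $s$, and is strictly increasing where positive. If no self is attentive, the loss converges to zero.*

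For $\theta>2$, every prior in the DM's set therefore ranks naivete strictly above full sophistication when $c$ is small.

### 5.2 Unequal prizes

ACM's baseline allows the two correct actions to pay different amounts. Label the states so that $R$ has the larger prize, and measure losses from the smaller one. Then $\ell$ has loss vector $(a,0)$ and $r$ has loss vector $(-d,b)$, with $d>0$. Now

$$g(p)=\min\{ap,\ b-(b+d)p\},\qquad q_r(f)=\frac{b-f}{b+d},$$

and $\hat g,\Theta,\theta_0,F$ are redefined accordingly. Lemma 1 no longer holds, but the limit formulas survive.

**Theorem 3.** *Consider a small-cost sequence with unequal prizes. Under the hypotheses of Theorem 2(i), the initial worst-case loss converges to $F(\theta)$. Under those of Theorem 2(ii) with $c\Delta\to0$, it converges to $\max\{0,\min_jg(q_j^*)\}$. When the limit is positive, the loss in each state converges to it.*

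## 6 Concluding Remarks

Consistent planning and rectangularity are usually presented as competing treatments of dynamic ambiguity. Theorem 1 shows that in the Wald problem with large ambiguity, the first reproduces the payoffs of the second. Its lower bound uses only that no self wants to mix the plan with an immediate action. Commitment to a research design therefore does not help, as long as the DM remains free to quit.

Our results concern payoffs and limiting behavior. They do not describe every equilibrium strategy at a fixed cost, and they rely on the DM's ability to hedge by randomizing.

Theorem 1 does not extend to three states. Let the DM guess the state under 0–1 loss, with all priors allowed. A first signal names the true state with probability $0.98$ and each other state with probability $0.01$. A second and final experiment reveals the true state surely if it was the one named, and with probability $1/2$ otherwise. For small $c$ she runs both experiments and loses $2c+0.005$. The recursive loss is at least $1/4$, since after the first signal nature can move all weight to the two unnamed states. What replaces Theorem 1 with many states is an open question.

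## References

Arrow, K., D. Blackwell and M. Girshick (1949). Bayes and minimax solutions of sequential decision problems. *Econometrica* 17, 213–244.

Auster, S., Y.-K. Che and K. Mierendorff (2024). Prolonged learning and hasty stopping: the Wald problem with ambiguity. *American Economic Review* 114, 426–461.

Auster, S. and C. Kellner (2023). Timing decisions under model uncertainty. ECONtribute Discussion Paper 252.

Blackwell, D. and T. Ferguson (1968). The Big Match. *Annals of Mathematical Statistics* 39, 159–163.

Chernoff, H. (1959). Sequential design of experiments. *Annals of Mathematical Statistics* 30, 755–770.

Epstein, L. and S. Ji (2022). Optimal learning under robustness and time-consistency. *Operations Research* 70, 1317–1329.

Epstein, L. and M. Schneider (2003). Recursive multiple-priors. *Journal of Economic Theory* 113, 1–31.

Gilboa, I. and D. Schmeidler (1989). Maxmin expected utility with non-unique prior. *Journal of Mathematical Economics* 18, 141–153.

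Lim, C. and Y. Park (2026). Dynamically consistent statistical decisions. arXiv:2607.10519.

Riedel, F. (2009). Optimal stopping with multiple priors. *Econometrica* 77, 857–908.

Shapley, L. (1953). Stochastic games. *Proceedings of the National Academy of Sciences* 39, 1095–1100.

Siniscalchi, M. (2011). Dynamic choice under ambiguity. *Theoretical Economics* 6, 379–421.

Strotz, R. (1955). Myopia and inconsistency in dynamic utility maximization. *Review of Economic Studies* 23, 165–180.

Wakker, P. (1988). Nonexpected utility as aversion of information. *Journal of Behavioral Decision Making* 1, 169–175.

Wald, A. (1947). *Sequential Analysis.* Wiley.

## A Mathematical Appendix

A prime on a history-dependent quantity denotes its value at the next history $h'$. The initial history is $h_0$.

### A.1 Preliminaries

The lottery over actions is always available, so $V\le\hat g$ in equilibrium. If $p\in\mathcal P(h)$ has update $p'$, then

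$$p\cdot w^j=p\cdot c^j+E_p^j[p'\cdot v']\le p\cdot c^j+E_p^jV'.\tag{1}$$

Thus all options have finite losses. By the minimax theorem, there is $\pi\in\mathcal P(h)$ at which every option loses at least $V$. Since $v$ is a mixture of options,

$$\pi\cdot v=V\le g(\pi),\tag{2}$$

and every option in use loses exactly $V$ at $\pi$. Applying (1) at $\pi$ gives $V\le\mathcal T_0V$.

*Proof of Lemma 1.* If $v_L>v_R$, then $\pi$ is the lowest posterior, with odds $e^x$. By (2), $(1-\pi)v_L\le a\pi$, so $v_L\le ae^x$. Symmetrically, $v_R>v_L$ implies $v_R\le be^{-y}$. ∎

**Lemma A.1.** *Let $\Phi,\Psi\ge0$ be Borel, with $\Phi$ bounded, $\Phi\le\mathcal T_A\Phi$ and $\Psi\ge\mathcal T_A\Psi$. Then $\Phi\le\Psi$. Moreover, $\mathcal T_A$ has a unique bounded nonnegative Borel fixed point.*

*Proof.* Fix $k\in(0,1)$ and let $m=\sup(k\Phi-\Psi)^+<\infty$. Since costs are at least $c$,

$$k\Phi\le\max_q\min\Big\{g(q),\ \min_j\big[q\cdot c^j+E_q^j\Psi'\big]+m-(1-k)c\Big\}\le\Psi+\big(m-(1-k)c\big)^+.$$

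Hence $m=0$. Letting $k\to1$ gives the comparison, and with it uniqueness. The iterates $\mathcal T_A^n0$ increase and are bounded by $\hat g$. Their limit is a fixed point by monotone convergence, because $(\mathcal T_AW)(h)$ is continuous in the finitely many numbers $E^j_\omega W'$. ∎

*Proof of Proposition 1.* For finite $T$, use backward induction with a measurable selection of minimizers.

For $T=\infty$ and countably many signals, take an equilibrium for each finite deadline. At each history the losses are bounded, because $V\le\hat g$. Along a diagonal subsequence, the lotteries and the vectors $v(h)$ converge at every history. For $p\in\mathcal P(h)$ we have $E_Rv_R'=E_p[p'v_R']/p$ and $p'v_R'\le\hat g$, and similarly for $L$. So the $w^j$ converge by dominated convergence. The limit satisfies the recursion for $v$ and the optimality condition.

It remains to see that the limit $v$ is the loss of the limit strategy. Iterate the recursion $n$ times under a belief $p\in\mathcal P(h)$. The expected costs are at most $\hat g$, so the probability of continuing for $n$ periods is at most $\hat g/(nc)$. The remainder is at most $\hat g$ times this probability. Since $p$ is interior, it vanishes in both states. ∎

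### A.2 Proof of Theorem 1

Lemma A.1 and $V\le\mathcal T_0V$ give $V\le W_0$. For the lower bound, put $\delta=e^{-A/5}$. We may assume that $\delta$ is below a constant depending on $a,b$, since otherwise the claim follows from $W_A\le\hat g$. We construct $\Psi\ge\mathcal T_A\Psi$ with $0\le\Psi\le\min\{v_R,v_L\}+C\delta$.

*Step 1: the function $\Psi$.* For $z,k\ge0$ let

$$\chi(z)=4-\big((2-z)^+\big)^2,\qquad n(k)=\tfrac14\big((4-k)^+\big)^2.$$

Both take values in $[0,4]$. We have $\chi(z)\le kz+n(k)$, with equality at $k=(4-2z)^+$. The derivative of $n$ is bounded and Lipschitz.

Put $m=\max\{a,b\}$, $\kappa=3\delta^3$ and $K=C_1/\delta^2$, where $C_1\ge8$ is an absolute constant chosen in Step 4. Put $\varepsilon=m\delta+2mK\kappa$ and

$$S=m\big(\min\{e^x,\kappa\}+\min\{e^{-y},\kappa\}\big),$$

$$\Psi=\min\{v_R,v_L\}+S\chi(v_R/S)+S\chi(v_L/S)-KS+\varepsilon.$$

After a conclusive signal we use $v=0$ and $x=y=\pm\infty$. Since $0<S\le2m\kappa$,

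$$\min\{v_R,v_L\}+m\delta\le\Psi\le\min\{v_R,v_L\}+C\delta.$$

For any probability vector $\vartheta$ and any $k\in\mathbb R_+^2$,

$$\Psi\le\langle\vartheta+k,v\rangle-S\big(K-n(k_R)-n(k_L)\big)+\varepsilon.\tag{3}$$

Fix a nonconclusive history $h$ and $q\in\mathcal P_A(h)$ with $g(q)>\Psi(h)$. We must find an experiment $j$ with $q\cdot c^j+E_q^j\Psi'\le\Psi$.

*Step 2: choice of the experiment.* From $g(q)>m\delta$ we get $\delta<q<1-\delta$. Since $q\in\mathcal P_A(h)$, both $e^x$ and $e^{-y}$ are at most $e^{-A}/\delta=\delta^4$. Hence $S=m(e^x+e^{-y})\le2m\delta^4$.

Let $k_\omega=(4-2v_\omega/S)^+$. If $v_R=v_L$, let $\vartheta=(q,1-q)$. Otherwise let $\vartheta$ put all weight on the state with the smaller loss. Put $\lambda=\vartheta+k$. With these choices (3) is an equality at $h$. If $v_R\ne v_L$, Lemma 1 gives $v_\omega\le S$, so $2\le k_\omega\le4$. In all cases, $\lambda\ge(q,1-q)$ componentwise.

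Both actions have $\lambda$-weighted loss strictly above $\langle\lambda,v\rangle$:

- If $v_R\ne v_L$, then $\langle\lambda,v\rangle\le10S<2\min\{a,b\}$.
- If $v_R=v_L$, the $\vartheta$-weighted loss of either action is at least $g(q)>v_R$. Also, either $k=0$ or $v_R+v_L<4S<\min\{a,b\}$, so its $k$-weighted loss is at least $\langle k,v\rangle$.

Since $v$ is a mixture of options, some experiment $j$ is available and satisfies $\langle\lambda,w^j\rangle\le\langle\lambda,v\rangle$.

Let $q+u$ be the update of $q$ after this experiment, so that $E_q^ju=0$. Put

$$\lambda'=\Big(\lambda_R\frac{q+u}{q},\ \lambda_L\frac{1-q-u}{1-q}\Big).$$

The two fractions are the densities of $P_R^j$ and $P_L^j$ with respect to their $q$-mixture. Therefore

$$q\cdot c^j+E_q^j\langle\lambda',v'\rangle\le\langle\lambda,w^j\rangle\le\langle\lambda,v\rangle.\tag{4}$$

*Step 3: splitting $\lambda'$.* We write $\lambda'=\vartheta'+k'$, with $\vartheta'$ a probability vector and $k'\ge0$. If $v_R=v_L$, take $\vartheta'=(q+u,1-q-u)$. If $v_R<v_L$, then $\lambda_R\ge3$ and $\lambda_L\ge2$. Take $\vartheta'=(1,0)$ when $u\ge-q/2$, and $\vartheta'=(0,1)$ otherwise. The case $v_R>v_L$ is symmetric.

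In each case, on $|u|\le\delta/2$ the vector $k'$ is affine in $u$, has slopes at most $5/\delta$ in absolute value, and equals $k$ at $u=0$. Let $N(u)=n(k_R')+n(k_L')\in[0,8]$, and let $N_1$ be its derivative at zero. For an absolute constant $C_0$,

$$|N(u)-N(0)|\le C_0|u|/\delta,\qquad |N(u)-N(0)-N_1u|\le C_0u^2/\delta^2.\tag{5}$$

For $|u|\le\delta/2$ this follows from the regularity of $n$. For larger $|u|$ it follows from $0\le N\le8$ and $N_1=O(1/\delta)$.

*Step 4: the growth of $S$ absorbs the error.* By Bayes' rule,

$$e^Z=1+\frac{u}{q(1-q-u)}\ge1+\frac{u}{q(1-q)}+u^2,$$

and symmetrically $e^{-Z}\ge1-\frac{u}{q(1-q)}+u^2$. Both quadratic expressions are at most $3/\delta$. Since $e^x,e^{-y}\le\delta^4$ and $\kappa=3\delta^3$, the truncation in $S'$ preserves these lower bounds. Hence

$$S'\ge S(1+\zeta u+u^2)$$

for a number $\zeta$ with $|\zeta|\le2/\delta$. Using $K\ge N$, $E_q^ju=0$ and (5),

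$$E_q^j\big[S'(K-N(u))\big]\ge S\Big[K-N(0)+\Big(K-\frac{3C_0}{\delta^2}-8\Big)E_q^ju^2\Big]\ge S\big(K-N(0)\big),$$

where we take $C_1=3C_0+8$. Now apply (3) at $h'$, and then (4):

$$q\cdot c^j+E_q^j\Psi'\le\langle\lambda,v\rangle-S\big(K-N(0)\big)+\varepsilon=\Psi.$$

Thus $\Psi\ge\mathcal T_A\Psi$, and Lemma A.1 gives $W_A\le\Psi$. ∎

### A.3 Proof of Theorem 2

Let $A\to\infty$ so slowly that the trimmed sets of priors satisfy the same hypotheses, with the same $\theta,\xi,\eta$. By Lemma 1, $v_R(h_0)-v_L(h_0)\to0$. By Theorem 1, it suffices to prove the limits for $W_0(h_0)$, for every sequence of prior sets satisfying the hypotheses.

Write $\mathcal P(x)$ for the beliefs with log-odds in $[x,y]$, where $y=x+\Delta$. Lemma A.1 gives two criteria for a Borel function $\varphi$ of $x$.

**(U)** Let $\varphi\ge0$ and fix $k>1$. Suppose that whenever $q\in\mathcal P(x)$ and $g(q)>\varphi(x)$, some $j$ satisfies $E_q^j\varphi(x+Z)\le\varphi(x)-kc$. Then $W_0(h_0)\le\varphi(x_0)$ for small $c$. To see this, take $\Psi=\varphi(x)+\hat gt/T$ and use $1/T=o(c)$.

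**(L)** Let $\varphi$ be bounded above, and let no signal be conclusive. Suppose that whenever $\varphi(x)>0$, some $q\in\mathcal P(x)$ satisfies $g(q)\ge\varphi(x)$ and $E_q^j\varphi(x+Z)\ge\varphi(x)-c$ for all $j$. Then $W_0(h_0)\ge\varphi(x_0)$. To see this, take $\Phi=\varphi^+$.

**Lemma A.2.** *The exponents $\gamma_\pm$ are nonincreasing and take values in $[0,1)$. Moreover:*

*(a) If $0<\alpha<\gamma_+(f)$, there is $\kappa>0$ with $E_q^je^{\alpha Z}\le1-\kappa$ for all $j$ and all $q\le q_\ell(f)$.*

*(b) If $\alpha>\gamma_+(f)$, there are $j$ and $K,\kappa>0$ with $E_q^je^{\alpha\min\{Z,K\}}\ge1+\kappa$ for all $q\ge q_\ell(f)$.*

*(c) If $\theta<\infty$, then $F(\theta)<\hat g$. If also $\theta\neq\theta_0$ and $f>F(\theta)$, then $\Theta(f)>\theta$.*

*The mirror images of (a) and (b) hold for $\gamma_-$.*

*Proof.* A nondecreasing function of $Z$ has a weakly larger mean in state $R$ than in state $L$. So its mean is nondecreasing in $q$, which gives the monotonicity of $\gamma_\pm$. By Jensen's inequality and Fatou's lemma, the set defining $\gamma_+$ is $(0,\gamma_+]$. It excludes $1$: either $P_R(Z=\infty)>0$, or $E_Le^Z=1$ and $E_Re^Z=E_Le^{2Z}>1$. Part (a) follows from the strict form of Jensen's inequality, and (b) from monotone convergence.

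If $F(\theta)=\hat g$, letting $f\to\hat g$ gives $E_{\hat p}e^{\pm Z/\theta}\le1$ for both signs. This is impossible, because $E_{\hat p}\cosh(Z/\theta)>1$.

Finally, suppose $f>F(\theta)$ and $\Theta(f)\le\theta$. Then $\Theta=\theta$ on $(F(\theta),f]$, so $\gamma_+$ equals a constant $\gamma>0$ there. Each $E^j_qe^{\gamma Z}$ is strictly increasing in $q$, so it is below $1$ at $q_\ell(\tilde f)$ for $F(\theta)<\tilde f<f$. If some larger exponent had a finite moment for all $j$, continuity would give $\gamma_+(\tilde f)>\gamma$. So no larger exponent does, and $\gamma_+=\gamma$ on all of $(0,f]$. The same holds for $\gamma_-$. Hence $\theta=\theta_0$. ∎

The lemma gives $\theta_0\ge2$. For $0<\gamma<1$ we have $E_Le^{\gamma Z}<1$. So if $E^j_\omega e^{|Z|}<\infty$ for all $j,\omega$, then $\gamma_+(f)\to1$ as $f\to0$. The same holds for $\gamma_-$, and $\theta_0=2$.

Given $\alpha,\beta>0$, write $X=e^{\alpha x}$, $Y=e^{-\beta y}$ and $\Gamma=1/\alpha+1/\beta$. Since $X^{1/\alpha}Y^{1/\beta}=e^{-\Delta}$,

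$$\min\{X,Y\}\le e^{-\Delta/\Gamma}\le\max\{X,Y\}.\tag{6}$$

*Part (i), lower bound.* Let $\Theta(f)<\theta$. Choose $\alpha<\gamma_+(f)$ and $\beta<\gamma_-(f)$ with $\Gamma<\theta$, so that $e^{-\Delta/\Gamma}=o(c)$. Both $e^{\alpha Z}$ and $e^{-\beta Z}$ have finite means in both states, so no signal is conclusive.

Let $\varphi=f-\rho(X+Y)$, with $\rho$ a constant so large that $\varphi(x)>0$ implies $[q_\ell(f),q_r(f)]\subset\mathcal P(x)$. If $X\ge Y$, take $q=q_\ell(f)$. Then $E_q^jX'\le X$, and $E_q^jY'=O(Y)=o(c)$ by (6). If $X<Y$, take $q=q_r(f)$ and argue symmetrically. So (L) applies, and $\varphi(x_0)\to f$.

*Part (i), upper bound.* Let $F(\theta)<f<\hat g$. By Lemma A.2(c), we can choose $\alpha>\gamma_+(f)$ and $\beta>\gamma_-(f)$ with $\Gamma>\theta$, so that $e^{-\Delta/\Gamma}/c\to\infty$. Take $K,\kappa$ that serve in Lemma A.2(b) on both sides.

If $\mathcal P(x)$ meets $[q_\ell(f),q_r(f)]$, then $X$ and $Y$ are bounded by a constant $H_0$. For $\varepsilon>0$ put

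$$\bar H=H_0e^{(\alpha+\beta)K},\qquad H=\min\{\max\{X,Y\},\bar H\},\qquad\varphi=f+\varepsilon(1-H/\bar H).$$

Let $q\in\mathcal P(x)$ and $g(q)>\varphi(x)$. Then $q_\ell(f)<q<q_r(f)$. If $X\ge Y$, then $H'\ge He^{\alpha\min\{Z,K\}}$, so some $j$ has $E_q^jH'\ge(1+\kappa)H$. The case $X<Y$ is symmetric. By (6), the expected decrease of $\varphi$ is at least $\varepsilon\kappa e^{-\Delta/\Gamma}/\bar H$, which eventually exceeds any fixed multiple of $c$. So (U) gives $W_0(h_0)\le f+\varepsilon$.

*Part (ii), upper bound.* The functions $\mu_\pm$ are piecewise linear and strictly increasing, and we extend them to $\mathbb R$ by their formulas. Let $F_\infty<f<\hat g$, and by symmetry suppose $D_+(f)>\xi$. Choose $f_1\in(0,f)$ and $k>1$ with $\mu_+(f_1)>0$ and $\int_{f_1}^f\mu_+>k\xi$. Define $u$ by

$$\int_{f_1}^{u(z)}\mu_+=kz\qquad(z\ge-z_0),$$

where $z_0>0$ is so small that $u$ and $\mu_+(u)$ stay positive. Let $u$ be constant below $-z_0$. On $[-z_0,\infty)$ its derivative $k/\mu_+(u)$ is bounded and Lipschitz.

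Put $\varphi(x)=u(-cx)$. If $q\in\mathcal P(x)$ and $g(q)>\varphi(x)$, then $q>q_\ell(\varphi(x))$, and $x$ is bounded above by a constant. Hence $-cx\ge-z_0/2$ for small $c$. Some $j$ has $E_q^jZ\ge\mu_+(\varphi(x))$, and Taylor's formula gives

$$E_q^j\varphi(x+Z)\le\varphi(x)-kc+O(c^2).$$

By (U), $\limsup W_0(h_0)\le u(\xi)<f$.

*Part (ii), lower bound.* Let $0<f<F_\infty$. If $\mu_+(f)<0$, let $u_+\equiv f$. Otherwise $D_+(f)<\xi$. In that case, since $\mu_+(0)<0$, there is a nondecreasing $C^2$ function $u_+$ with the following properties, for some $0<z_1<\xi_1<\xi$ and $k\in(0,1)$:

- On $(-\infty,z_1]$ it equals a positive constant at which $\mu_+<0$.
- On $[\xi_1,\infty)$ it equals $f$.
- Its derivative $\dot u_+$ satisfies $\dot u_+\,\mu_+(u_+)\le k$ everywhere.

Indeed, the last constraint allows the rise to take place over any length greater than $D_+(f)/k$. Define $u_-$ in the same way from $\mu_-$ and $\eta$, with the same $k$.

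By light tails, we can choose $\alpha>0$ so small that $E^j_\omega e^{\alpha|Z|}<\infty$, $E^j_qe^{\alpha Z}\le1$ at $q=q_\ell(\min u_+)$, and $E^j_qe^{-\alpha Z}\le1$ at $q=q_r(\min u_-)$, for all $j$. Put

$$U(x)=u_+(-cx)+u_-(cy)-f,\qquad\varphi(x)=U(x)-\rho(e^{\alpha x}+e^{-\alpha y}).$$

Take $\rho$ so large that $\varphi(x)>0$ implies $[q_\ell(\min u_+),q_r(\min u_-)]\subset\mathcal P(x)$. Note that $\varphi(x_0)\to f$.

Fix a small $\varepsilon>0$. Since $y-x=\Delta=y_0+|x_0|$, at every $x$ either

$$y\ge(1-\varepsilon)y_0+\varepsilon\Delta/2\qquad\text{or}\qquad-x\ge(1-\varepsilon)|x_0|+\varepsilon\Delta/2.$$

By symmetry, consider the first case. Then $u_-=f$ near $cy$, and $e^{-\alpha y}=o(c)$. Take $q=q_\ell(U(x))$, so that $g(q)=U(x)\ge\varphi(x)$. For every $j$,

$$E_q^jU(x+Z)\ge U(x)-c\,\dot u_+\,\mu_+(u_+)-O(c^2)\ge U(x)-kc-O(c^2).$$

If $u_+(-cx)=\min u_+$, the term $e^{\alpha x}$ does not increase in expectation. Otherwise $e^{\alpha x}\le e^{-\alpha z_1/c}=o(c)$. So (L) applies for small $c$.

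Finally, $D_+(f)=D_-(f)=0$ holds exactly when $q_\ell(f)\le q_j^*\le q_r(f)$ for all $j$, that is, when $f\le\min_jg(q_j^*)$. ∎

### A.4 Proofs of Propositions 2 and 3

*Proposition 2.* If $x>\ln(b/c)$, action $r$ loses less than $c$ at every posterior. For small $c$ it is then the only option that can be in use. Choose $K$ with $\min_jE_R^j\min\{Z,K\}>0$. Until she stops, the sum of these truncated increments is at most $|x_0|+\ln(b/c)+K$. Optional stopping gives $E_R\tau=O(\Delta+\ln(1/c))$. The same holds in state $L$. So sampling costs vanish, and the error probabilities follow from Theorem 2.

Now let $0<f<\hat g$. Then no signal is conclusive. Theorem 2 applies to the continuation games along any sequence of histories with bounded length and bounded cumulative log-likelihood ratio. So $v\to(f,f)$ uniformly over such histories. By the equality in (1) and bounded convergence, $\hat p\cdot w^j\to f$ uniformly as well. Both actions lose $\hat g>f$ at $\hat p$, so the stopping probability at these histories tends to zero. Hence $P_R(\tau\le n)\to0$ for each $n$.

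Let $\Sigma_t$ be the cumulative log-likelihood ratio, and let $\varrho=\max_jE_R^je^{-Z/2}<1$. In state $R$, the process $\varrho^{-t}e^{-\Sigma_t/2}$, stopped at $\tau$, is a supermartingale. Therefore $P_R(\tau>n,\ \Sigma_\tau\le B)\le e^{B/2}\varrho^n$ for every $B$. Let $c\to0$ and then $n\to\infty$. State $L$ is symmetric. ∎

*Proposition 3.* (a) Report only whether $Z>K$. The probabilities $p_R,p_L$ of this event are positive, and as $K\to\infty$ they satisfy $p_R\to0$ and $p_R/p_L\ge e^K$. The garbled experiment has $I_R\ge(K-1)p_R$ and $I_L\le-\ln(1-p_R)$. Hence $q^*\to0$.

(b) Let $\Psi=f:=\sqrt{ac/\lambda}$ at nonconclusive histories and $\Psi=0$ otherwise. If $g(q)>f$, then $q>f/a$, so $c+(1-q\lambda)f\le f$. Thus $\Psi\ge\mathcal T_0\Psi$, and Lemma A.1 applies. ∎

### A.5 Proof of Proposition 4

The Bayes loss is $O(c\ln(1/c))$ at every prior. So for small $c$ an inattentive self stops only when $x>0$ or $y<0$, and her action then loses $o(1)$ at every posterior. She does stop once $x>\ln(b/c)$ or $y<-\ln(a/c)$. If no self is attentive, the error probabilities are therefore at most $e^{-y_0}$ and $e^{x_0}$. Sampling costs vanish as in A.4.

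Now let $s>0$. An attentive self who samples in effect runs one experiment, which lasts until the next attentive date. If an inattentive self stops first, an event we call $B$, we treat the outcome as a conclusive signal and include the expected terminal loss in the cost. This is a technology of the kind in Section 2, so Proposition 1 and Theorem 1 apply.

Let $\tilde Z$ be the sum of the log-likelihood ratios up to the next attentive date, with sampling continued fictitiously on $B$. It is the log-likelihood ratio of the geometric experiment. Take the two functions $\varphi$ built for that experiment in the proof of Theorem 2(i), and set them to zero on $B$.

The upper function is at least $f>0$, while the terminal loss on $B$ is $o(1)$. So cost plus continuation is at most $c/s+E_q\varphi(x+\tilde Z)$, and the upper bound goes through.

For the lower function, $X+Y\ge1$ when an inattentive self stops. The remaining time to the next attentive date is again geometric. Thus $E_q[\varphi(x+\tilde Z);B]\le0$ if $\rho$ is large. Replacing $\varphi$ by zero on $B$ does not lower its mean, so the lower bound goes through.

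It remains to examine the exponents. Let $M(\gamma)=E_Le^{\gamma Z}$, so that $E_Re^{\gamma Z}=M(1+\gamma)$. The corresponding moments of $\tilde Z$ are $sM/(1-(1-s)M)$, or infinity if the denominator is not positive. For $0<\gamma<1$, the inequality $E_qe^{\gamma\tilde Z}\le1$ is therefore equivalent to

$$\frac q{1-q}\le\frac{1-M(\gamma)}{M(1+\gamma)-1}\cdot\frac{1-(1-s)M(1+\gamma)}{1-(1-s)M(\gamma)}.\tag{7}$$

The right side is continuous in $\gamma$. It is strictly increasing in $s$, because $M(\gamma)<1<M(1+\gamma)$. A symmetric statement holds for $\gamma_-$.

Continuity implies that (7) binds at any positive $\gamma_+$. So $\Theta$ is strictly increasing where finite, and the case $\theta=\theta_0$ need not be excluded. Monotonicity in $s$ implies that $F_s(\theta)$ is nondecreasing.

If $f=F_s(\theta)>0$, then $\Theta(f)\le\theta$ by continuity. Raising $s$ makes (7) and its mirror image strict, which permits larger exponents at a slightly larger $f$. So $F_s(\theta)$ rises strictly.

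Finally, for $\theta>0$ and small $s$ we have $(1-s)M(1+1/\theta)\ge1$. Then $\gamma_+\le1/\theta$ for every $f$, and $F_s(\theta)=0$. For $\theta=0$ this is immediate. ∎

### A.6 Proof of Theorem 3

Relations (1) and (2) remain valid, with $v_R\ge-d$ and $v_L\ge0$. The function $V^+$ satisfies $V^+\le\mathcal T_0V^+$ when $g$ is replaced by $g^+$. Lemmas A.1 and A.2 and both upper-bound constructions in A.3 apply unchanged. This gives the upper bounds.

For the lower bounds we use four facts. Put $K=a+d$ and let $c$ be small.

**(F1)** *If $v_R<v_L$, then $\max\{c,v_L\}\le Ke^x$.* Here $\pi$ is the lowest posterior, and (2) gives $v_L\le Ke^x$. Since $v\ne(a,0)$, some option other than $\ell$ is in use. It loses at least $-d$ in state $R$, at least $c$ in state $L$, and at most $a\pi$ at $\pi$. Hence $c\le Ke^x$.

Choose $\bar y$ such that $g<0$ at log-odds $\bar y$ and above. The other facts concern histories with $y\ge\bar y$.

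**(F2)** *$v_R\le v_L$.* Otherwise $\pi$ is the highest posterior and $V\ge0>g(\pi)$.

**(F3)** *If $g(q)>v_L$, then $v_L\ge q\cdot w^j$ for some $j$.* This holds because $q\cdot v\le v_L$ and $v$ is a mixture of options.

**(F4)** *If $v_L<\hat g$, then $v_L\ge\kappa_0\min\{b,\min_jw_L^j\}$, where $\kappa_0=(a-\hat g)/(a+d)$.* Indeed, $v_R<\hat g$ forces the options other than $\ell$ to have total probability at least $\kappa_0$. In particular, $v_L\ge\kappa_0c$ whenever $y\ge\bar y$.

By (F1) and (F2), at $h_0$ either $v_R=v_L=V$, or both $v_L$ and $V$ are $o(1)$. It therefore suffices to show that $\liminf v_L(h_0)\ge f$ whenever $\Theta(f)<\theta\le\infty$. This also covers the second claim, since with light tails $\Theta(f)<\infty$ for $f<\min_jg(q_j^*)$.

Choose $\alpha<\gamma_+(f)$ and $\beta<\gamma_-(f)$ with $\Gamma<\theta$. Let $\kappa$ be as in Lemma A.2(a), and let $C$ bound all the means $E^j_\omega e^{\alpha Z}$ and $E^j_\omega e^{-\beta Z}$. Choose constants $M_1$, $M_2$ and $\rho$, in this order, so that

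$$\kappa_0e^{\kappa M_1}\ge1,\qquad \hat ge^{-M_1}\le\frac{\kappa_0b}2,\qquad M_2\ge\frac{2(d+\hat g)Ce^{M_1}}{a\kappa},$$

$$\rho\ge e^{\beta\bar y},\qquad\frac K\rho M_2^{1/\alpha}<\frac{e^{-M_2}}2.$$

For $z\in[\kappa_0c,f]$ put

$$X=(\rho e^x/z)^\alpha,\qquad Y=e^{-\beta y},\qquad\varphi_z=z\,(e^{-X}-\rho Y).$$

Since $X^{1/\alpha}(zY)^{1/\beta}=\rho z^{1/\beta-1}e^{-\Delta}$ and $\beta<1$,

$$\min\{X,zY\}=o(c)\quad\text{uniformly in }x\text{ and }z.\tag{8}$$

We show that $v_L\ge\varphi_f$ at every history. This suffices, because $\varphi_f(x_0)\to f$.

When $y<\bar y$, we have $\varphi_z\le0\le v_L$ for every $z$. By (F4), $v_L\ge\varphi_z$ holds everywhere for $z=\kappa_0c$. Let $z$ be the largest level in $[\kappa_0c,f]$ for which it holds everywhere, and suppose $z<f$. Put $\varepsilon=\frac12\min\{\kappa_0c,f-z\}$. Since $\partial\varphi_z/\partial z\le1$, there is a history with $y\ge\bar y$ and

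$$v_L<\varphi_z+\varepsilon<\min\{2z,f\}.\tag{9}$$

Consider a successor of this history at which $v_R'<v_L'$. By (F1), $y'\ge\Delta-\ln(K/c)$, which tends to infinity because $\theta>2$. Also by (F1), $\varphi_z'\le Ke^{x'}$, that is,

$$e^{-X'}\le\frac K\rho(X')^{1/\alpha}+\rho Y'.$$

For small $c$ this forces $X'\ge M_2$. By Markov's inequality, such successors have probability at most $CX/M_2$ in state $R$. At all other successors, $v_R'\ge v_L'\ge\varphi_z'$. So (F3) gives, for each $q$ with $g(q)>v_L$, some $j$ with

$$v_L\ge c+E_q^j\varphi_z'-q(d+\hat g)CX/M_2.\tag{10}$$

*Case 1: $X\le zY$.* Take $q=q_r(f)$. Then $E_q^jY'\le Y$ and $E_q^je^{-X'}\ge1-CX$, while $X=o(c)$ by (8). So (10) gives $v_L\ge\varphi_z+c-o(c)$.

*Case 2: $zY<X\le M_1$.* Take $q=q_\ell(\min\{2z,f\})\le2z/a$. By Jensen's inequality,

$$E_q^je^{-X'}\ge e^{-(1-\kappa)X}\ge e^{-X}+\kappa e^{-M_1}X.$$

By the choice of $M_2$, the gain $z\kappa e^{-M_1}X$ covers the last term of (10). Since $zY=o(c)$, again $v_L\ge\varphi_z+c-o(c)$.

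*Case 3: $X>\max\{zY,M_1\}$.* Here $zY=o(c)$. By Jensen's inequality, every $j$ has

$$w_L^j\ge c+E_L^j\varphi_z'\ge c/2+e^{\kappa M_1}ze^{-X}.$$

By (F4) and the choice of $M_1$, $v_L\ge ze^{-X}+\kappa_0c/2$.

Each case contradicts (9) when $c$ is small. Hence $z=f$. ∎
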